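\documentclass[leqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[Prime number theorem for strictly ergodic models]{Prime number theorem for strictly ergodic models and Toeplitz subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B10, 37A44, 11N05, 03E15}
\keywords{prime number theorem, Jewett--Krieger theorem, Toeplitz systems, almost prime numbers}

\begin{abstract}
We prove that every ergodic and aperiodic system has a strictly ergodic model in which a prime number theorem fails, as conjectured by Fr\k{a}czek, Kanigowski and Lema\'nczyk. In our models every probability measure is the limit distribution of a prime orbit. We also find the exact condition on the location of the non-trivial fibres of an extension which guarantees that a prime number theorem lifts. For Toeplitz subshifts, the known condition involving Euler's function is shown to be sharp over every odometer, and beyond it there is no Borel criterion.
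\end{abstract}

\maketitle

\section{Introduction}
Let $T$ be a homeomorphism of a compact metric space $X$. For an infinite set $A\subset\N=\{1,2,\ldots\}$ and $x\in X$, consider the measures
\[
\nu^A_{x,N}:=\frac1{|A\cap[1,N]|}\sum_{a\in A,\ a\leq N}\delta_{T^ax}.
\]
Denote by $\PP_l$ the set of products of $l$ primes, and put $\PP=\PP_1$. A prime number theorem (PNT) holds in $(X,T)$ if $\nu^{\PP}_{x,N}$ has a weak$^*$ limit $\nu_x$ for {\bf every} $x\in X$. With $\PP_l$ in place of $\PP$, one speaks of a P$_l$NT.

The basic example is the odometer $H=\varprojlim\Z/n_t\Z$, $Th=h+1$, where $(n_t)$ is strictly increasing and $n_t|n_{t+1}$. Primes are equidistributed in reduced residue classes, so a PNT holds with
\begin{equation}\label{odo}
\nu_h(a+n_tH)=\begin{cases}1/\varphi(n_t)&\text{if $a-h$ is invertible modulo $n_t$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
The same is true of $\PP_l$, see e.g.\ \cite[Lemma~3.1]{FKL}.

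In general, the prime averages converge almost everywhere for each invariant measure \cite{Bo}, \cite{Wi}. However, strict ergodicity (minimality together with unique ergodicity) does not give convergence everywhere. Symbolic counterexamples are due to Pavlov \cite{Pa}, and continuous skew products to Kanigowski, Lema\'nczyk and Radziwi\l\l\ \cite{KLR}. In fact, the sets on which arbitrary bounded data can be interpolated by strictly ergodic systems are exactly those of zero Banach density \cite{KLMPR}.

These constructions do not let one prescribe the underlying measure-theoretic system. By the Jewett--Krieger theorem \cite{Je}, \cite{Kr2}, each ergodic automorphism $R$ of a standard probability space $(Z,\kappa)$ has a strictly ergodic model. If $R$ is aperiodic, the model can be made topologically mixing \cite{Le}. The Working Conjecture of Fr\k{a}czek, Kanigowski and Lema\'nczyk \cite{FKL} asserts that, for aperiodic $R$, a PNT fails in some strictly ergodic model. They confirmed it for certain odometers. Our first result proves it in full, with the strongest possible form of failure.

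\begin{thma}
Every ergodic and aperiodic system $(Z,\kappa,R)$ has a strictly ergodic, topologically mixing model $(Y,S)$ with the following properties. Let $A$ be any of the sets $\PP_l$ $(l\geq1)$, $P(\N)\cap\N$, $P(\PP)\cap\N$, where $P$ is an integer polynomial of degree at least $2$ with positive leading coefficient. Then:
\begin{enumerate}[\rm(a)]
\item for each Borel probability measure $\nu$ on $Y$, we have $\nu^A_{y,N}\to\nu$ for a dense set of $y\in Y$;
\item for a residual set of $y\in Y$, every Borel probability measure on $Y$ is a limit point of $(\nu^A_{y,N})_N$.
\end{enumerate}
If the entropy of $R$ is less than $\log s$, then $Y$ can be chosen to be a subshift of $\{1,\ldots,s\}^\Z$ such that every map $\PP\to\{1,\ldots,s\}$ extends to a point of $Y$.
\end{thma}

A periodic ergodic system has only finite strictly ergodic models, so aperiodicity cannot be dropped.

We next ask how little a {\bf given} model has to be changed in order to lose a PNT. Recall that a minimal extension is almost 1-1 if some fibre of the factor map is a singleton. We call an extension of uniquely ergodic systems \emph{isomorphic} if the factor map is a measure-theoretic isomorphism.

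\begin{thmb}
Let $(X,T)$ be an infinite strictly ergodic system satisfying a PNT, and let $\Sigma\subset X$ be a $T$-invariant Borel set.
\begin{enumerate}[\rm(a)]
\item If $\nu_x(\Sigma)=0$ for all $x\in X$, then a PNT holds in every extension of $(X,T)$ whose fibres over $X\setminus\Sigma$ are singletons.
\item Otherwise, a PNT fails in some such extension which is strictly ergodic, almost 1-1 and isomorphic. It can be chosen to be a subshift if $(X,T)$ is one.
\end{enumerate}
\end{thmb}

Taking $\Sigma=X$, we see that every infinite strictly ergodic system has an isomorphic almost 1-1 extension without a PNT.

Let us now turn to Toeplitz subshifts, that is, to symbolic minimal almost 1-1 extensions of odometers \cite{Do}. For a two-sided sequence $x$ over a finite alphabet, let $X_x$ be its orbit closure under the shift $S$. Let $J_t$ be the set of residue classes modulo $n_t$ on which $x$ is not constant, and put $?_t:=|J_t|$. We say that $x$ is \emph{Toeplitz over} $(n_t)$ if no integer belongs to a class in $J_t$ for all $t$, and $S^nx\mapsto n$ extends to a factor map $X_x\to H$. It is \emph{regular} if $?_t=o(n_t)$. The main results of \cite{FKL} are that
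\begin{equation}\label{old}
?_t=o(\varphi(n_t))
\end{equation}
implies a PNT, and that for specially chosen $(n_t)$ there are regular counterexamples with $?_t\asymp\varphi(n_t)$. Theorem~B replaces \eqref{old} with the weaker condition
\begin{equation}\label{new}
\max_{r\in\Z}\#\{a\in J_t:(a-r,n_t)=1\}=o(\varphi(n_t))
\end{equation}
and supplies a converse. A sufficient condition of this shape for polynomial times is due to Kasprzak \cite[Section~4]{Ka}.

\begin{Cor}\label{c:holes}
Let $x$ be Toeplitz over $(n_t)$. If \eqref{new} holds, then $X_x$ satisfies a P$_l$NT for all $l\geq1$. If \eqref{new} fails and $X_x$ is strictly ergodic, then a PNT fails in a Toeplitz subshift which is an isomorphic extension of $X_x$ and has non-trivial fibres over exactly the same points of $H$ as $X_x$.
\end{Cor}

One might hope for a condition which is necessary and sufficient for each individual sequence $x$. The last result excludes this for Borel conditions. It also shows that \eqref{old} is sharp for {\bf every} period structure.

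\begin{thmc}
Fix any $(n_t)$ as above and $\vep>0$. Let $\mathcal T$ be the set of $x\in\{0,1\}^\Z$ which are Toeplitz over $(n_t)$, satisfy $?_t\leq\vep\varphi(n_t)$ for all large $t$, and for which $X_x$ is a strictly ergodic isomorphic extension of $H$. Then a PNT fails in $X_x$ for some $x\in\mathcal T$. Moreover, there is no Borel set $\mathcal B\subset\{0,1\}^\Z$ with
\[\mathcal B\cap\mathcal T=\{x\in\mathcal T:\text{a PNT holds in }X_x\}.\]
\end{thmc}

Let $\mathcal P$ be the set of primes dividing some $n_t$. If $\sum_{p\in\mathcal P}1/p<\infty$, then regularity is equivalent to \eqref{old}. Otherwise $\varphi(n_t)=o(n_t)$, and all members of $\mathcal T$ are regular. This gives the following dichotomy.

\begin{Cor}
A PNT holds in all regular Toeplitz subshifts over $(n_t)$ if and only if $\sum_{p\in\mathcal P}1/p<\infty$.
\end{Cor}

Theorems A, B and C are proved in Sections~\ref{s:A}, \ref{s:B} and \ref{s:C}, respectively. The two arithmetic lemmas we need are in Appendix~\ref{app}.

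\section{Strictly ergodic models which do not satisfy a PNT (proof of Theorem~A)}\label{s:A}

All intervals are intervals of integers. For $E\subset\Z$, let $\beta_E(L)$ be the largest number of elements of $E$ in an interval of length $L$. The set $E$ has \emph{zero Banach density} if $\beta_E(L)=o(L)$. We write $d$ for a metric inducing the product topology on a sequence space.

\begin{Th}\label{t:model}
Let $(Z,\kappa,R)$ be ergodic and aperiodic, of entropy $h$, and let $E_0,E_1,\ldots\subset\N$ have zero Banach density. Let $K$ be the Cantor set, or a finite set with $\log|K|>h$. Then $R$ has a strictly ergodic, topologically mixing model $(Y,S)$, $Y\subset K^\Z$, such that:
\begin{enumerate}[\rm(i)]
\item every map $E_0\to K$ extends to a point of $Y$;
\item if the gaps of $E_i$ tend to infinity, then for any family $(y_a)_{a\in E_i}$ in $Y$ there is a dense set of $y\in Y$ with $d(S^ay,y_a)\to0$ as $a\to\infty$ in $E_i$.
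\end{enumerate}
\end{Th}

We use nested families of words, in the tradition of \cite{HK} and \cite{Pa}. At the same time we correct a coding of $Z$ along Rokhlin towers, as is usual in proofs of the Jewett--Krieger theorem.

\subsection{The scheme of the construction}
List the clopen subsets of $K^\Z$ as $C_1,C_2,\ldots$, and metrize weak$^*$ convergence by $\rho(\mu,\mu')=\sum_i2^{-i}|\mu(C_i)-\mu'(C_i)|$. For $v\in K^\Z$ and a finite interval $J$, put $\lambda(v,J)=|J|^{-1}\sum_{n\in J}\delta_{S^nv}$. For a word $w$, let $\lambda(w)$ be the invariant probability measure on the orbit of $\ldots www\ldots$. Each $C_i$ depends on finitely many coordinates. Hence for each $\vep>0$ there is $\delta\in(0,\vep)$ such that, for all sufficiently long $J$,
\begin{equation}\label{cont}
\#\{n\in J:w(n)\neq v(n)\}\leq\delta|J|\ \Longrightarrow\ \rho(\lambda(v,J),\lambda(w))\leq\vep
\end{equation}
whenever $v\in K^\Z$ and $w\in K^J$.

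At stage $k\geq0$ we will have a compact set $\W_k$ of words, whose set of lengths is an interval $[\ell_k,2\ell_k)$. Finite concatenations of its members are called \emph{$k$-words}. The bi-infinite concatenations, placed in any position, form a closed invariant set $Y_k$. We will also have a measurable $f_k:Z\to K$ such that $c_k(z):=(f_k(R^nz))_{n\in\Z}\in Y_k$ for a.e.\ $z$. The image $\mu_k$ of $\kappa$ under $c_k$ is ergodic.

Put $g_k=5\ell_k$. We repeatedly use the following gluing property.
\begin{enumerate}
\item[(G)] Suppose that words occurring in $Y_k$ are written on subintervals of a finite interval $J$, with at least $g_k$ free places between any two of them and at both ends of $J$. Then they can be completed to a $k$-word on $J$.
\end{enumerate}
Indeed, each of these words becomes a $k$-word after adding fewer than $2\ell_k$ letters on each side, and there are $k$-words of every length at least $\ell_k$.

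Call $E\subset\Z$ \emph{$k$-small} if at most $4k+2$ of its elements lie outside $(E_0\cup\dots\cup E_k)+[-k,k]$. Such sets are $(k+1)$-small, and for fixed $k$ they satisfy $\beta_E(L)=o(L)$ uniformly.

We start with $\W_0=K$ and $\ell_0=1$, so that $Y_0=K^\Z$. For suitable $0<\vep_k\leq2^{-k-4}$ we require that:
\begin{gather}
Y_{k+1}\subset Y_k,\qquad \limsup_{n\to\infty}\rho(\lambda(y,[0,n)),\mu_k)\leq3\vep_k\ \text{ for }y\in Y_{k+1},\label{r1}\\
\text{each orbit in $Y_{k+1}$ meets each $C_i$ with $i\leq k$, $C_i\cap Y_k\neq\emptyset$,}\label{r2}\\
Y_{k+1}|_E=Y_k|_E\ \text{ for each $k$-small $E$},\label{r3}\\
\kappa(f_{k+1}\neq f_k)\leq2\vep_k.\label{r4}
\end{gather}
By \eqref{r4}, the sequence $f_k(z)$ is eventually equal to some $f(z)$ for a.e.\ $z$. We will also ensure that $c(z):=(f(R^nz))_{n\in\Z}$ is injective on a set of full measure.

\subsection{The words of stage $k+1$}
Write $g=g_k$, $\vep=\vep_k$, and take $\delta$ from \eqref{cont}. By (G), there is a $k$-word $u$ such that the orbit of any sequence containing $u$ meets all the sets $C_i$ in \eqref{r2}. The number $L=\ell_{k+1}$ will be large in terms of all the other data, and $o(\cdot)$ refers to $L\to\infty$.

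Let $\W_{k+1}$ be the compact set of all $k$-words $w$ such that
\[
L\leq|w|<2L,\qquad w\text{ contains }u,\qquad \rho(\lambda(w),\mu_k)\leq2\vep.
\]
Then \eqref{r2} holds, and \eqref{r1} follows from \eqref{cont} and the convexity of $\rho$.

Call a pair $(v,J)$ \emph{typical} if $v\in Y_k$, $L\leq|J|<2L$ and $\rho(\lambda(v,J),\mu_k)\leq\vep$. By shifting a generic point of $\mu_k$, we see that each interval of such a length belongs to a typical pair. By \eqref{cont}, we have:
\begin{enumerate}
\item[(T)] If $(v,J)$ is typical, then each $k$-word on $J$ which contains $u$ and differs from $v$ in at most $\delta L$ places belongs to $\W_{k+1}$.
\end{enumerate}

To prove \eqref{r3}, let $E$ be $k$-small, $y\in Y_k$ and $b=|u|+3g$. For large $L$, independently of $E$, each interval of length $\lfloor L/2\rfloor$ contains $2b$ consecutive integers outside $E$. We can therefore cut $\Z$ into intervals $J$ with $L\leq|J|<2L$ whose first $b$ and last $b$ places miss $E$. For each such $J$, choose a typical pair $(v,J)$, put $E^+=(E\cap J)+[-g,g]$, and write:
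\begin{itemize}
\item the word $u$ after the first $g$ places of $J$;
\item the letters of $y$ on each maximal interval of $E^+$, except for its first $g$ and last $g$ places;
\item the letters of $v$ on $J\setminus E^+$, except for the first $|u|+2g$ and the last $g$ places of $J$.
\end{itemize}
By (G), this can be completed to a $k$-word. It agrees with $y$ on $E\cap J$ and differs from $v$ in at most $b+(2g+1)\beta_E(2L)\leq\delta L$ places, so it lies in $\W_{k+1}$. Concatenating these words proves \eqref{r3}.

The same completion with $E=\emptyset$ shows that, for every typical pair $(v,J)$, some word of $\W_{k+1}$ differs from $v|_J$ in at most $\delta L$ places. In particular, all lengths in $[L,2L)$ occur.

\subsection{The coding of stage $k+1$}
Choose $B\subset Z$ of positive measure with all return times in $[L,2L)$. To do so, take a set with return times at least $L$ from Rokhlin's lemma, and subdivide the longer returns. For a.e.\ $z$, the visits of its orbit to $B$ cut $\Z$ into intervals, each beginning with a visit. We call them the \emph{blocks} of $z$. A block $J$ is \emph{bad} if $(c_k(z),J)$ is not typical.

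By the ergodic theorem for $R$ and $R^{-1}$, we have $\lambda(c_k(z),J)\to\mu_k$ a.e.\ as $|J|\to\infty$ through intervals containing $0$. Thus, whatever the choice of $B$, the block containing $0$ is bad with probability $o(1)$. As the lengths of blocks are comparable, the proportion of bad blocks is $o(1)$ too.

\medskip\noindent\emph{Case 1: $K$ is the Cantor set.} Let $f_0$ be injective and $\vep_k=2^{-k-4}$. To define $c_{k+1}(z)$, replace $c_k(z)|_J$ on each block $J$ by a word of $\W_{k+1}$ of the same length which is nearest in the Hamming distance. We take the lexicographically first such word; by compactness, this is a Borel rule. Put $f_{k+1}(z)=c_{k+1}(z)(0)$. The density of changed places is at most $\delta+o(1)$, which gives \eqref{r4}.

In the limit, $\kappa(f\neq f_0)\leq1/4$. So for a.e.\ $z$ we have $f(R^nz)=f_0(R^nz)$ on a set of $n$ of density at least $3/4$. If two such points satisfy $c(z)=c(z')$, then $f_0(R^nz)=f_0(R^nz')$ for some $n$, whence $z=z'$.

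\medskip\noindent\emph{Case 2: $|K|=s<\infty$.} Here we use a marker argument to store the information which gets erased. Recall Krieger's theorem \cite{Kr1}: an ergodic system of entropy less than $\log j$ has a generator with at most $j$ values. Let $f_0$ be a generator. We add to the induction the requirements that $c_k$ is a.e.\ injective and that
\[h':=h_{\rm top}(Y_k)>h.\]
In particular, $\mu_k$ is non-atomic.

Fix $w\in\W_k$ and call a word \emph{periodic} if it has period $|w|$. Fix a non-periodic $k$-word $w'$ and $\theta\in(0,1/10)$ with $7\theta\log s<h'-h$. Put
\[m=\lfloor\delta L/2\rfloor,\qquad r=\lfloor\theta m\rfloor.\]
A word is \emph{clean} if it has no periodic subword of length $r$. At least $e^{mh'}$ words of length $m$ occur in $Y_k$, and at most $e^{(m-r)h'+o(L)}$ of them are not clean. So at least $e^{mh'}/2$ are clean.

Declare a block $J$ bad also when $c_k(z)|_J$ is not clean. Such a block contains at least $r/2$ places at which a periodic word of length $\lfloor r/2\rfloor$ begins. These places have density $o(1)$, because $\mu_k$ gives no mass to periodic points. Hence the proportion of bad blocks is still $o(1)$. For the same reason, a fixed generic point of $\mu_k$ is clean on $[0,2L)$ for large $L$.

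For $z\in B$, let $J$ be its block beginning at $0$. Let $\xi(z)$ be the whole word $c_k(z)|_J$ if $J$ is bad, and its first $m+6r$ and last $g$ letters otherwise. We estimate the entropy of $\xi$ with respect to $\kappa(\,\cdot\,|B)$. By the Shannon--McMillan theorem, some family of $e^{mh+o(L)}$ words of length $m$ has $\mu_k$-measure $1-o(1)$. The disjoint sets $R^iB$, $0\leq i<r$, have total measure at least $r/(2L)$, which is bounded away from zero. So there is $i<r$ such that $c_k(z)|_{[i,i+m)}$ belongs to this family for a proportion $1-o(1)$ of $z\in B$. As $\xi$ has $e^{O(L)}$ values altogether, its entropy is at most
\[mh+6r\log s+o(L)\leq mh'-r\log s+o(L).\]
By Krieger's theorem, the factor of the induced system $R_B$ generated by $\xi$ has a generator $\zeta$ with at most $e^{mh'}/4$ values. Assign distinct clean words of $Y_k$ of length $m$ to the pairs (value of $\zeta$, bit), and call them \emph{labels}.

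Now let $J$ be any block of $z$. Put $v=c_k(z)$ if $J$ is not bad. Otherwise, let $v$ be the fixed generic point, shifted so that its origin is at $\min J$. In both cases $(v,J)$ is typical and $v|_J$ is clean. Using (G) and a fixed rule of completion, we write on $J$ a $k$-word which:
\begin{itemize}
\item begins with the marker $w^{\lceil5r/|w|\rceil}w'$;
\item continues with $u$ and the label of $(\zeta(R^{\min J}z),0)$, each preceded by $g$ connecting letters;
\item agrees with $v$ outside the first $m+6r$ and the last $g$ places of $J$.
\end{itemize}
Since $m+6r+g\leq\delta L$, this word is in $\W_{k+1}$ by (T). This defines $c_{k+1}$ and $f_{k+1}$, and \eqref{r4} holds as before.

The blocks can be recovered from $c_{k+1}(z)$. Indeed, between the periodic parts of two consecutive markers there are two clean words and at most $r+g$ other letters. A periodic subword of length at least $5r$ cannot contain $w'$, so it overlaps the periodic part of a marker in at least $r\geq|w|$ places. Thus the maximal periodic subwords of length at least $5r$ correspond exactly to the markers, and each ends at a fixed distance from the beginning of its block.

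Knowing the blocks, we read off the $\zeta$-process, hence the $\xi$-process, and hence $c_k(z)$. So $c_{k+1}$ is a.e.\ injective. If we put independent fair bits in the labels instead of zeros, then these bits are recovered too. This gives an invariant measure on $Y_{k+1}$ of entropy $h+\kappa(B)\log2$. Hence $h_{\rm top}(Y_{k+1})>h$, and the induction continues.

It remains to specify $\vep_k$. Let $(Z_i)_{i\geq0}$ be dense in the measure algebra of $Z$. Once $c_k$ is known, choose $j_k$ so that $Z_0,\ldots,Z_k$ are within $2^{-k}$ of sets determined by $c_k(z)|_{[-j_k,j_k]}$. Require that $\vep_i\leq2^{-i-4}/(2j_k+1)$ for all $i\geq k$. Then $c$ and $c_k$ agree on $[-j_k,j_k]$ outside a set of measure at most $2^{-k}$. Therefore $f$ is a generator, and $c$ is a.e.\ injective.

\subsection{Passing to the limit}
\begin{proof}[Proof of Theorem~\ref{t:model}]
Let $Y=\bigcap_kY_k$ and let $\mu$ be the image of $\kappa$ under $c$. Then $\mu(Y)=1$, $\mu_k\to\mu$, and $c$ is an isomorphism. By \eqref{r1}, each point of $Y$ is generic for $\mu$, and by \eqref{r2}, each orbit is dense in $Y$. So $Y$ is a strictly ergodic model. By \eqref{r3} and compactness,
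\begin{equation}\label{lift}
Y|_E=Y_k|_E\quad\text{for each $k$-small $E$.}
\end{equation}
For $k=0$ this gives (i). The set $[-k,k]\cup[n-k,n+k]$ is $k$-small for all $n$, so (G) and \eqref{lift} give topological mixing.

To prove (ii), fix $y_0\in Y$ and $j\geq i$. Choose $0<b_j<b_{j+1}<\ldots$ so that each $a\in E_i$ with $a\geq b_k$ is at distance more than $g_k+2k$ from the other elements of $E_i\cup\{0\}$. For $k\geq j$, consider the following condition on $y$:
\begin{enumerate}
\item[$(*_k)$] $y=y_0$ on $[-j,j]$, and $S^ay=y_a$ on $[-n,n]$ whenever $j\leq n<k$ and $a\in E_i\cap[b_n,b_{n+1})$.
\end{enumerate}
The point $y_0$ satisfies $(*_j)$. If a point of $Y$ satisfies $(*_k)$, then by (G) a point of $Y_k$ satisfies $(*_{k+1})$. The coordinates involved form a $k$-small set, so by \eqref{lift} this point can be taken in $Y$. By compactness, some $y\in Y$ satisfies all the conditions. Since $y_0$ and $j$ were arbitrary, (ii) follows.
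\end{proof}

\begin{proof}[Proof of Theorem~A]
Each of the countably many sets $A$ has a subset of relative density one whose gaps tend to infinity. This is clear for polynomials, and for $\PP_l$ it is Lemma~\ref{l:gaps}. Such subsets have zero Banach density. List them as $E_1,E_2,\ldots$, put $E_0=\PP$, and apply Theorem~\ref{t:model}.

Given $\nu$, choose a sequence $(y_a)_{a\in E_i}$ which is equidistributed for $\nu$; almost every independent sample from $\nu$ will do. Then (ii) gives (a). By (a), the open set
\[\{y\in Y:\rho(\nu^A_{y,N},\nu)<1/n\text{ for some }N\geq n\}\]
is dense. Intersecting over $n\in\N$ and a countable dense set of $\nu$ gives (b).
\end{proof}

\section{Extensions to which a PNT lifts (proof of Theorem~B)}\label{s:B}

The proof works for averages along any infinite set $A\subset\N$ of zero Banach density, and we give it in this generality. Let $(X,T)$ be infinite and strictly ergodic, with invariant measure $\mu$. Then $X$ has neither periodic nor isolated points, and $\mu$ is non-atomic.

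We use semicocycle extensions, see \cite{Do}. Their unique ergodicity will come from the sparseness of the inserted symbols, as in the Toeplitz example of Downarowicz and Kasjan \cite[Example~5.1]{DK}.

Let $D\subset X$ be closed and nowhere dense. Let $U_1,U_2,\ldots$ be disjoint compact subsets of $X\setminus D$, forming a locally finite family there. Suppose that $f_k\in C(X,[0,1])$ vanishes outside $U_k$, and put $f^{(j)}=\sum_{k\leq j}f_k$ and $f=\sum_kf_k$. Then $f$ is continuous on $X\setminus D$. Let $X_f\subset X\times[0,1]^\Z$ be the closure of
\[\Gamma=\Big\{\big(x,(f(T^nx))_{n\in\Z}\big):x\notin\bigcup_{n\in\Z}T^nD\Big\},\]
with the map $T\times S$. By Baire's theorem it projects onto $X$, and by continuity
\begin{equation}\label{fibre}
(x,y)\in X_f,\ T^nx\notin D\ \Longrightarrow\ y(n)=f(T^nx).
\end{equation}
Any non-empty closed invariant subset of $X_f$ projects onto $X$, so by \eqref{fibre} it contains $\Gamma$. Hence $X_f$ is a minimal almost 1-1 extension of $X$. Set
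\[\sigma_j=\limsup_{L\to\infty}\sup_{x\in X}\frac1L\#\Big\{0\leq n<L:T^nx\in\bigcup_{k>j}U_k\Big\}.\]

\begin{Lemma}\label{l:iso}
For each $(x,y)\in X_f$, we have
\begin{equation}\label{besi}
\limsup_{L\to\infty}\frac1L\sum_{0\leq n<L}|y(n)-f^{(j)}(T^nx)|\leq\sigma_j.
\end{equation}
If $\sigma_j\to0$, then $X_f$ is a strictly ergodic isomorphic extension of $X$.
\end{Lemma}
\begin{proof}
For fixed $L$, the average in \eqref{besi} is continuous in $(x,y)$, so its suprema over $X_f$ and over $\Gamma$ agree. This gives \eqref{besi}. Consequently, $\int|y(0)-f^{(j)}(x)|\,d\tilde\mu\leq\sigma_j$ for each invariant measure $\tilde\mu$ on $X_f$. If $\sigma_j\to0$, then $y(0)=f(x)$ $\tilde\mu$-a.e. So $\tilde\mu$ is the image of $\mu$ under $x\mapsto(x,(f(T^nx))_n)$.
\end{proof}

\begin{Lemma}\label{l:sparse}
Let $q_0,q_1,\ldots\in\N$ satisfy $q_k\geq2q_{k-1}$. Suppose that $U_k=\bigcup_{a\in F_k}T^aB_k$, where $F_k\subset A\cap[1,q_k]$ and $B_k\cap T^iB_k=\emptyset$ for $0<i<q_k$. Suppose also that
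\begin{equation}\label{sep}
U_k\cap T^iU_j=\emptyset\quad\text{for }1\leq j<k,\ |i|\leq q_{j-1}.
\end{equation}
Then an orbit segment of length $L$ meets at most $\log_2L+2$ of the sets $U_k$, and $\sigma_j\leq2\sum_{k>j}|F_k|/q_k$.
\end{Lemma}
\begin{proof}
Consider the segment $(T^nx)_{0\leq n<L}$, and let $m\geq0$ be least with $L\leq q_m$. Then $m\leq\log_2L+1$. By \eqref{sep}, the segment meets at most one $U_k$ with $k>m$. This proves the first assertion.

For $k<m$, there are at most $2L|F_k|/q_k$ visits to $U_k$. For $k\geq m$, each visit occurs at a time in $i+F_k$, where $T^ix\in B_k$ and $-q_k\leq i<q_k$. There are at most two such $i$, and so at most $2\beta_A(L)$ visits. The number of visits to $\bigcup_{k>j}U_k$ is thus at most $2L\sum_{k>j}|F_k|/q_k+4\beta_A(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Assume that $\nu^A_{x,N}\to\nu_x$ for all $x\in X$.

(a) Let $\Pi:Y\to X$ be an extension as in the statement, and let $\nu$ be a limit point of $(\nu^A_{y,N})_N$. It projects to $\nu_{\Pi y}$. For closed $F\subset Y$, the set $\Pi^{-1}(\Pi F)\setminus F$ lies in the $\nu$-null set $\Pi^{-1}\Sigma$. Hence $\nu(F)=\nu_{\Pi y}(\Pi F)$, and the limit point is unique.

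(b) Fix $x$ with $\nu_x(\Sigma)>0$. By inner regularity, there is a compact $D\subset\Sigma$ with $\alpha:=\nu_x(D)>0$ which either misses the orbit of $x$ (the first case) or is a single point of that orbit (the second case). In both cases $D$ is nowhere dense, and $T^nx\in D$ for at most one $n$.

Put $q_0=N_0=1$. At step $k\geq1$, choose $M_k>N_{k-1}$ such that
\begin{equation}\label{stable}
\Big|\int f^{(k-1)}d\nu^A_{x,N}-\int f^{(k-1)}d\nu_x\Big|<\frac1k\quad\text{for }N\geq M_k.
\end{equation}
Next, choose an open set $V_k\supset D$, contained in the $1/k$-neighbourhood of $D$ and in all previous $V_j$, which misses:
\begin{itemize}
\item the points $T^ax\notin D$ with $1\leq a\leq M_k$;
\item the sets $U_j$ with $j<k$;
\item in the first case, all the sets $T^iU_j$ with $j<k$, $|i|\leq q_{j-1}$.
\end{itemize}
By induction, these are compact sets disjoint from $D$, so the choice is possible. Since $\liminf_N\nu^A_{x,N}(V_k)\geq\alpha$, there is $N_k>M_k$ for which
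\[F_k:=\{a\in A\cap[1,N_k]:T^ax\in V_k\setminus D\}\]
has at least $\frac\alpha2|A\cap[1,N_k]|$ elements.

Put $q_k=2^k\max(N_k,q_{k-1})$. Let $B_k$ be a closed neighbourhood of $x$ so small that $B_k\cap T^iB_k=\emptyset$ for $0<i<q_k$ and $U_k:=\bigcup_{a\in F_k}T^aB_k\subset V_k\setminus D$. In the first case, we also make $T^iU_k$ disjoint from $D$ for $|i|\leq q_{k-1}$. Finally, take $f_k\in C(X,[0,1])$ vanishing outside $U_k$, with $f_k(T^ax)=1$ for $a\in F_k$. If $X$ is a subshift, we take $B_k$ clopen and $f_k=\mathbf1_{U_k}$, so that $X_f$ is a subshift.

In the first case, $\sigma_j\to0$ by Lemma~\ref{l:sparse}. In the second, unique ergodicity gives $\sigma_j\leq\mu(\overline{V_{j+1}})\to\mu(D)=0$. By Lemma~\ref{l:iso}, $X_f$ is a strictly ergodic isomorphic extension. By \eqref{fibre}, its fibres outside $\Sigma$ are singletons.

Let $(x,y)\in X_f$. Then $y(a)=f(T^ax)$ for all but at most one $a$. By construction,
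\begin{align*}
f(T^ax)&=f^{(k-1)}(T^ax)&&\text{for }1\leq a\leq M_k,\\
f(T^ax)&\geq f^{(k-1)}(T^ax)+\mathbf1_{F_k}(a)&&\text{for all }a.
\end{align*}
By \eqref{stable}, the average of $y(a)$ over $A\cap[1,N_k]$ exceeds that over $A\cap[1,M_k]$ by at least $\alpha/2-o(1)$. So the averages diverge at $(x,y)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:holes}]
The clopen sets $D_t=\{h\in H:h\bmod n_t\in J_t\}$ decrease to a closed set $D$. By the definition of $J_t$ and compactness, all points of $X_x$ over $h$ have the same $n$-th coordinate exactly when $h+n\notin D$. So the non-trivial fibres lie precisely over $\Sigma=D+\Z$.

We have $\nu_h(D+n)=\nu_{h-n}(D)$, and the continuous functions $h\mapsto\nu_h(D_t)$ decrease to $\nu_h(D)$. By Dini's theorem, $\nu_h(\Sigma)=0$ for all $h$ if and only if $\max_h\nu_h(D_t)\to0$. By \eqref{odo}, this is \eqref{new}. The first assertion now follows from part (a) above, applied to $H$ and $A=\PP_l$.

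For the second assertion, if a PNT fails in $X_x$, we take $X_x$ itself. Otherwise, we apply part (b) to $X_x$ and the preimage of $\Sigma$. The resulting subshift is a minimal almost 1-1 extension of $H$, hence Toeplitz.
\end{proof}

\section{Toeplitz subshifts over an arbitrary odometer (proof of Theorem~C)}\label{s:C}

A \emph{tree} is a set of finite sequences of natural numbers closed under taking initial segments. Trees form a compact metrizable space, in which the set of trees with an infinite branch is not Borel \cite[27.1]{Ke}. Theorem~C therefore follows from the next result.

\begin{Th}\label{t:trees}
There is a continuous map $\tau\mapsto x_\tau$ from trees to $\mathcal T$ such that a PNT fails in $X_{x_\tau}$ if and only if $\tau$ has an infinite branch.
\end{Th}

Fix a term $q_0\geq2$ of $(n_t)$ with $\gamma:=1/\varphi(q_0)\leq\vep/4$. If $\mathcal P$ is infinite, choose an infinite set $Q\subset\mathcal P$ of primes not dividing $q_0$ with $\prod_{p\in Q}(1-1/p)\geq1/2$. Otherwise, put $Q=\emptyset$. In both cases
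\[C:=\{h\in q_0H:h\equiv0\bmod p\text{ for all }p\in\mathcal P\setminus Q\}\]
is an infinite compact group, so it has no isolated points.

\begin{Lemma}\label{l:count}
If $q_0|n_t$, then the elements $h+p$ with $h\in C$, $p\in\PP$, $p\equiv1\bmod q_0$, occupy at most $\vep\varphi(n_t)$ classes modulo $n_t$.
\end{Lemma}
\begin{proof}
Let $P_t$ be the set of prime divisors of $n_t$ outside $Q$. If $p\notin P_t$, then $h+p\equiv1\bmod q_0$ and no prime in $P_t$ divides $h+p$. The number of such classes is
\[\frac{n_t}{q_0}\prod_{p'\in P_t,\ p'\nmid q_0}\Big(1-\frac1{p'}\Big)\leq2\gamma\varphi(n_t).\]
Suppose that $m$ primes in $P_t$ are congruent to $1$ modulo $q_0$. The group $C$ occupies at most $n_t/\prod_{p'\in P_t}p'\leq2\varphi(n_t)q_0^{-m}$ classes. So these $m$ primes contribute at most $2mq_0^{-m}\varphi(n_t)\leq2\gamma\varphi(n_t)$ further classes.
\end{proof}

List the non-empty finite sequences of natural numbers as $\omega_1,\omega_2,\ldots$, each after its initial segments. Put $\eta_k=2^{-k-3}\gamma$, so that $\sum_{k\geq1}\eta_k=\gamma/8$. We construct points $h_k\in C$, integers $M_k$, terms $q_k$ of $(n_t)$, and sets $F_k\subset(q_{k-1},M_k]$ of primes congruent to $1$ modulo $q_0$. With $B_k=h_k+q_kH$ and $U_k=B_k+F_k$, we require \eqref{sep} and the following:
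\begin{enumerate}[(C1)]
\item $B_k\subset B_j$ if $\omega_k$ extends $\omega_j$, and $B_k\cap B_j=\emptyset$ if neither extends the other;
\item $|F_k|\geq\frac\gamma2\pi(M_k)$, $q_k>2M_k$ and $3q_{k-1}|F_k|\leq\eta_k\varphi(q_k)$;
\item $\#\{p\leq N:h+p\in U_k\}\leq\eta_k\pi(N)+1$ for all $h\in H$ and $N\geq2$, unless both $h\in B_k$ and $q_{k-1}<N<q_k$.
\end{enumerate}
Here $p$ denotes a prime and $\pi$ is the prime counting function.

Attach $B_j$ to $\omega_j$ and $H$ to the empty sequence. We maintain the property that each attached set contains a point of $C$ outside the sets attached so far to the one-term extensions of its sequence. At step $k$, let $O$ be the set attached to the immediate predecessor of $\omega_k$, with these sets removed. It is clopen, so $O\cap C$ is infinite. Choose $h_k\in O\cap C$.

By (C2) and \eqref{odo}, the primes $p$ for which $h_k+p$ belongs to
\[W:=\bigcup_{j<k}\big(U_j+[-q_{j-1},q_{j-1}]\big)\]
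have relative density at most $\gamma/8$. Take $M_k$ large, and let $G$ be the set given by Lemma~\ref{l:sieve} for $\eta=\eta_k$ and $M=M_k$. Then
\[F_k:=\{p\in G:p>q_{k-1},\ p\equiv1\bmod q_0,\ h_k+p\notin W\}\]
has at least $\frac\gamma2\pi(M_k)$ elements.

Choose a term $q$ of $(n_t)$ with $2|F_k|\leq\eta_k\varphi(q)$. Then choose $N'$ such that, for $N\geq N'$, each class modulo $q$ contains at most $2\pi(N)/\varphi(q)$ primes up to $N$. Finally, take $q_k>q+N'+2M_k$ so large that (C2) holds, $B_k\subset O$ and $O\cap C\not\subset B_k$. This gives (C1). As $W$ is a union of cosets of $q_kH$, it also gives \eqref{sep}.

For $N\geq N'$, (C3) holds because the primes in question lie in at most $|F_k|$ classes modulo $q$. Let $p\leq N<N'$. If $h+p\in U_k$, then $p+r\in F_k$ for an integer $r\in(-N',M_k)$ with $r\equiv h-h_k\bmod q_k$. Given $h$, there is at most one such $r$. If $r\neq0$, we apply Lemma~\ref{l:sieve}. If $r=0$, then $h\in B_k$, and the count is zero unless $N>q_{k-1}$. This proves (C3).

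\begin{proof}[Proof of Theorem~\ref{t:trees}]
Let $D$ be the closed set of points all of whose neighbourhoods meet infinitely many $U_k$. By \eqref{sep}, the open set $U_j+[-q_{j-1},q_{j-1}]$ misses $D$. It meets every coset of $q_{j-1}H$, so $D$ is nowhere dense. Fix $h_*\in H$ whose orbit misses $D$. For a tree $\tau$, put
\begin{gather*}
I=\{k:\omega_k\in\tau\text{ or $\omega_k$ has length one}\},\\
f=\sum_{k\in I}\mathbf1_{U_k},\qquad x_\tau(n)=f(h_*+n).
\end{gather*}
Each coordinate of $x_\tau$ depends on the membership in $\tau$ of at most one $\omega_k$, so $\tau\mapsto x_\tau$ is continuous. We use the notation of Section~\ref{s:B}, with $X=H$ and $f_k=0$ for $k\notin I$.

We first show that $x_\tau\in\mathcal T$. As $f$ is locally constant off $D$, each integer lies in a class modulo some $n_t$ on which $x_\tau$ is constant. Lemma~\ref{l:count} gives $?_t\leq\vep\varphi(n_t)$ for large $t$. By Lemma~\ref{l:sparse} and (C2), we have $\sigma_j\leq1/(12q_j)$. So $H_f$ is a strictly ergodic isomorphic extension of $H$. It remains to see that its projection onto $X_{x_\tau}$ is injective.

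Let $(h,y),(h',y)\in H_f$. By \eqref{besi}, the $q_j$-periodic sequences $f^{(j)}(h+n)$ and $f^{(j)}(h'+n)$ differ on a set of density less than $1/q_j$, so they coincide. Thus all $f^{(j)}$, and hence all $U_k$ with $k\in I$, are invariant under translation by $h-h'$. The non-empty set $F_k\subset[1,q_k/2)$ is not invariant under any non-zero translation modulo $q_k$. So $h-h'\in q_kH$ for all $k\in I$. Since $I$ is infinite, $h=h'$.

We now estimate the prime averages. For $(h,y)\in H_f$, $j\geq0$ and $N\geq2$, we claim that
\begin{equation}\label{tail}
\#\{p\leq N:y(p)\neq f^{(j)}(h+p)\}\leq\pi(N)\sum_{k>j}\eta_k+\log_2N+2,
\end{equation}
unless $h\in B_k$ and $q_{k-1}<N<q_k$ for some $k\in I$. For fixed $N$, the excluded set of $h$ is clopen and the left-hand side is continuous in $(h,y)$. So it suffices to consider $(h,y)\in\Gamma$. There, \eqref{tail} follows by summing (C3) over those $k\in I$, $k>j$, for which $U_k$ meets $h+[1,N]$. By Lemma~\ref{l:sparse}, there are at most $\log_2N+2$ of them.

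Suppose that $\tau$ has no infinite branch. By (C1), each $h$ lies in only finitely many $B_k$ with $k\in I$. So at each point of $H_f$, \eqref{tail} holds for all large $N$. Fix $(h,y)\in H_f$ and $m\geq0$, and apply this to the points $(h+i,S^iy)$, $|i|\leq m$. We find that $y$ agrees on $[p-m,p+m]$ with the periodic sequence $(f^{(j)}(h+n))_n$, except for a set of primes $p$ of upper relative density at most $(2m+1)\sum_{k>j}\eta_k$. Periodic sequences satisfy a PNT. Letting $j\to\infty$, we see that the prime averages at $y$ converge for each function of finitely many coordinates. Hence a PNT holds in $X_{x_\tau}$.

Suppose that $\tau$ has an infinite branch. By (C1) and compactness, some $h$ lies in $B_k$ for infinitely many $k\in I$. Take $(h,y)\in H_f$. For these $k$, \eqref{fibre} gives $y=1$ on $F_k$, so the average of $y(p)$ over $p\leq M_k$ is at least $\gamma/2$. On the other hand, by \eqref{tail} with $j=0$, the average over $p\leq q_k$ is at most $\gamma/8+o(1)$. Hence a PNT fails.
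\end{proof}

\appendix
\section{Gaps between primes and almost primes}\label{app}

The first lemma is standard.

\begin{Lemma}\label{l:gaps}
The set $\PP_l$ has zero Banach density, and it has a subset of relative density one whose gaps tend to infinity.
\end{Lemma}
\begin{proof}
Fix $r\geq1$ and let $q$ be the product of the primes in $(r,M]$. For a uniformly random class $a$ modulo $q$, the events $p|a$, where $p|q$, are independent with probabilities $1/p$. The probability that at most $l$ of them occur tends to zero as $M\to\infty$. This proves the first assertion.

For a random reduced class $a$, the same applies to the events $p|a+r$, which have probabilities $1/(p-1)$. As $\PP_l$ is equidistributed in reduced classes, the set $\{a\in\PP_l:a+r\in\PP_l\}$ has relative density zero. Now remove from $\PP_l$ each $a$ such that $(a,a+r(a)]$ meets $\PP_l$, where $r(a)\to\infty$ sufficiently slowly.
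\end{proof}

\begin{Lemma}\label{l:sieve}
For each $\eta>0$ and all large $M$, there is a set $G\subset\PP\cap[1,M]$ with $|G|\geq(1-\eta)\pi(M)$ such that
\[\#\{p\leq N:p+r\in G\}\leq\eta\pi(N)+1\quad\text{for all }N\geq2,\ r\in\Z\setminus\{0\}.\]
\end{Lemma}
\begin{proof}
The upper bound sieve \cite[Theorem~3.11]{HR} gives, uniformly in $r\neq0$ and $N\geq2$,
\begin{equation}\label{sieve}
\#\{p\leq N:p+r\in\PP\}\ll\frac{|r|}{\varphi(|r|)}\,\frac N{\log^2N}.
\end{equation}
Recall that $|r|/\varphi(|r|)\ll\log\log(|r|+2)$. Let $G$ be the set of primes $p\leq M$ with no prime in $(p,p+\sqrt{\log M}]$. Summing \eqref{sieve} over $1\leq r\leq\sqrt{\log M}$, we get $|G|=(1-o(1))\pi(M)$.

If $\log N\leq(\log M)^{1/3}$, the number to be estimated is at most
\[1+N/\sqrt{\log M}=1+O\big(\pi(N)(\log M)^{-1/6}\big).\]
If $N\geq M^2$, it is at most $M\leq\sqrt N$. In the remaining range it is zero unless $|r|\leq M^2$, and then \eqref{sieve} bounds it by $O\big(\pi(N)(\log M)^{-1/3}\log\log M\big)$. For large $M$, each of these bounds suffices.
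\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} J.~Bourgain, \emph{An approach to pointwise ergodic theorems}, Lecture Notes in Math.\ 1317, Springer, 1988, 204--223.

\bibitem{Do} T.~Downarowicz, \emph{Survey of odometers and Toeplitz flows}, Contemp.\ Math.\ \textbf{385} (2005), 7--37.

\bibitem{DK} T.~Downarowicz, S.~Kasjan, \emph{Odometers and Toeplitz systems revisited in the context of Sarnak's conjecture}, Studia Math.\ \textbf{229} (2015), 45--72.

\bibitem{FKL} K.~Fr\k{a}czek, A.~Kanigowski, M.~Lema\'nczyk, \emph{Prime number theorem for regular Toeplitz subshifts}, arXiv:2004.10418.

\bibitem{HK} F.~Hahn, Y.~Katznelson, \emph{On the entropy of uniquely ergodic transformations}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{126} (1967), 335--360.

\bibitem{HR} H.~Halberstam, H.-E.~Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{Je} R.~I.~Jewett, \emph{The prevalence of uniquely ergodic systems}, J.\ Math.\ Mech.\ \textbf{19} (1969/70), 717--729.

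\bibitem{KLR} A.~Kanigowski, M.~Lema\'nczyk, M.~Radziwi\l\l, \emph{Prime number theorem for analytic skew products}, arXiv:2004.01125.

\bibitem{Ka} K.~Kasprzak, \emph{Distribution of polynomial orbits in Toeplitz systems}, arXiv:2506.12942.

\bibitem{Ke} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KLMPR} A.~Koutsogiannis, A.~N.~Le, J.~Moreira, R.~Pavlov, F.~K.~Richter, \emph{Interpolation sets for dynamical systems}, arXiv:2401.15339.

\bibitem{Kr1} W.~Krieger, \emph{On entropy and generators of measure-preserving transformations}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{149} (1970), 453--464.

\bibitem{Kr2} W.~Krieger, \emph{On unique ergodicity}, Proc.\ Sixth Berkeley Symposium on Mathematical Statistics and Probability, Univ.\ California Press, 1972, 327--346.

\bibitem{Le} E.~Lehrer, \emph{Topological mixing and uniquely ergodic systems}, Israel J.\ Math.\ \textbf{57} (1987), 239--255.

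\bibitem{Pa} R.~Pavlov, \emph{Some counterexamples in topological dynamics}, Ergodic Theory Dynam.\ Systems \textbf{28} (2008), 1291--1322.

\bibitem{Wi} M.~Wierdl, \emph{Pointwise ergodic theorem along the prime numbers}, Israel J.\ Math.\ \textbf{64} (1988), 315--336.

\end{thebibliography}
\end{document}
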